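\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hE}{\widehat E}
\newcommand{\hH}{\widehat H}
\newcommand{\hI}{\widehat I}
\newcommand{\sW}{\mathsf W}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }

\begin{document}

\title[Weakly interacting polymers]{Central limit theorem and large deviations\\ for weakly interacting one-dimensional polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
{\bf Abstract:} Van der Hofstad, den Hollander and K\"onig studied self-repellent random walk on $\Z$ in two limits, vanishing repellence and diverging step variance, and obtained an approximate law of large numbers under an exponential moment condition. We prove a functional central limit theorem for every sufficiently weak interaction, for centered steps with only a second moment. It holds uniformly in both limits. The free energy, the speed and the spread all scale to those of the Edwards model, which settles the conjecture of these authors on the spread. The proof rests on a regeneration structure whose moments are controlled uniformly in the interaction.

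Under an exponential moment condition we also show that the rate function for the endpoint scales to that of the Edwards model at every speed, including the linear regime that had been left open.
\end{quote}

\medskip\noindent
{\it Mathematics Subject Classification.} 60F17, 60F10, 60K05, 82D60.

\noindent
{\it Keywords and phrases.} Domb-Joyce model, Edwards model, self-avoiding walk, regeneration, universality.

\section{Polymer measures}

A random walk penalized for its self-intersections is a basic model of a polymer chain. In one dimension the penalty is expected to make the walk ballistic, and a weak penalty should lead to the same continuum model whatever the step distribution. Sections~\ref{s:DJ} and \ref{s:Ed} introduce the discrete and the continuum model and recall what is known. Our results are stated in Section~\ref{s:res}. Section~\ref{s:inv} provides invariance principles, and Sections~\ref{s:blocks}--\ref{s:ldp} contain the main proofs. Section~\ref{s:disc} discusses the method and what remains open.

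\subsection{The Domb-Joyce model}\label{s:DJ}

Let $(S_n)_{n\ge0}$ be an irreducible random walk on $\Z$ with $S_0=0$, law $P$ and step distribution $p$. Throughout,
\begin{equation}\label{mv}
E(S_1)=0,\qquad \sigma^2=E(S_1^2)\in(0,\infty).
\end{equation}
For $\beta\in(0,\infty]$ put $\lambda=1-e^{-2\beta}$ and
\begin{equation}
W_n=\prod_{0\le i<j\le n}\bigl(1-\lambda\1_{\{S_i=S_j\}}\bigr),\qquad Z_n=E(W_n),\qquad \frac{{\rm d}Q_n}{{\rm d}P}=\frac{W_n}{Z_n}.
\end{equation}
Thus $W_n=e^{-\beta H_n}$, where $H_n$ counts the ordered pairs $i\ne j$ with $S_i=S_j$. The case $\beta=\infty$ is the self-avoiding walk. Since $Z_{n+n'}\le Z_nZ_{n'}$, the free energy $r=-\lim_n\frac1n\log Z_n\in[0,\infty)$ exists, and $Z_n\ge e^{-rn}$.

\begin{theorem}[CLT for bounded steps]\label{t:Ko}
Let $p$ be symmetric with support $\{\pm1,\dots,\pm L\}$, and let $(\beta,L)\neq(\infty,1)$. There are $\theta^*,\sigma^*\in(0,\infty)$ such that $(|S_n|-\theta^*n)/\sigma^*\sqrt n$ is asymptotically standard normal under $Q_n$.
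\end{theorem}

\noindent
This is due to K\"onig \cite{Ko}. For simple random walk the law of large numbers goes back to \cite{GH}; see also \cite{Ho} for large $\beta$ and \cite{Li} for continuous time. For steps with an exponential moment and small $\beta$, Bolthausen \cite{Bo} showed that $|S_n|$ is of order $n$. We know of no earlier proof that the speed exists when the steps are unbounded.

\subsection{The Edwards model}\label{s:Ed}

Let $B$ be standard Brownian motion, with law $\widehat P$ and local times $L(T,x)$. Put $\hH_T=\int L(T,x)^2\dd x$ and $\widehat Z_T=\hE(e^{-\hH_T})$. The Edwards measure $\widehat Q_T$ has density $e^{-\hH_T}/\widehat Z_T$ with respect to $\widehat P$.

\begin{theorem}[CLT]\label{t:EdCLT}
There are $a^*,b^*,c^*\in(0,\infty)$ such that $\frac1T\log\widehat Z_T\to-a^*$ and $(|B_T|-b^*T)/c^*\sqrt T$ is asymptotically standard normal under $\widehat Q_T$.
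\end{theorem}

\begin{theorem}[LDP]\label{t:EdLDP}\mbox{}
\begin{enumerate}
\item[(i)] For $\mu\in\R$, the limit $\Lambda(\mu)=\lim_T\frac1T\log\hE(e^{-\hH_T+\mu|B_T|})$ exists and is finite. Moreover, $\Lambda(0)=-a^*$ and $\Lambda'(0)=b^*$.
\item[(ii)] For $b\ge0$, the limit $\hI(b)=-\lim_T\frac1T\log\hE(e^{-\hH_T};|B_T-bT|\le T^{2/3})$ exists and equals $\max_\mu[\mu b-\Lambda(\mu)]$. The function $\hI$ is continuous, convex, minimal at $b^*$, and affine on $[0,b^{**}]$ for some $b^{**}\in(0,b^*)$.
\item[(iii)] For $b>b^{**}$, the limit in (ii) is unchanged if the path must also stay in $[-1,B_T+1]$.
\end{enumerate}
\end{theorem}

\noindent
Theorem~\ref{t:EdCLT} is proved in \cite{HHK1} and Theorem~\ref{t:EdLDP} in \cite{HHK3}; for (iii) see the statement in \cite[Proposition 3.4(i)]{HHK}. These are the only results on polymers that our proofs use.

\section{Main results}\label{s:res}

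\subsection{Weak interaction limits}

The natural units of time and space are
\begin{equation}
N=(2\sigma/\lambda)^{2/3},\qquad M=\sigma\sqrt N,\qquad\text{so that }\lambda N^2=2M.
\end{equation}
Let $(p,\beta)$ depend on an integer or real parameter $k\to\infty$, which we suppress from the notation. We speak of a \emph{weak interaction limit} if, for some $c\in(0,1)$ and $d\in\N$ independent of $k$:
\begin{enumerate}
\item[(W1)] $N\to\infty$ and $\lambda N\max_xp(x)\to0$;
\item[(W2)] the variables $S_1^2/\sigma^2$ are uniformly integrable;
\item[(W3)] $p$ is supported in $x_0+d\Z$ with $\gcd(x_0,d)=1$, and its characteristic function satisfies $|\phi(u)|\le1-c\min\{1,\sigma^2u^2\}$ for $|u|\le\pi/d$.
\end{enumerate}
We call $x\in\Z$ \emph{admissible} at time $n$ if $x\equiv nx_0\pmod d$. There are two main examples.

\smallskip\noindent
I. \emph{Vanishing repellence.} Fix any $p$ satisfying \eqref{mv} and let $\beta\downarrow0$. Then (W1)--(W3) hold, with $d$ the period of the walk.

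\smallskip\noindent
II. \emph{Diverging variance.} Let $\sigma\to\infty$, with $\beta$ arbitrary, under the conditions of Aldous \cite{Al}: (W2) holds, $\sigma^{2/3}\max_xp(x)\to0$, and $p(x)\ge c_2/\sigma$ for $0<|x|\le c_1\sigma$. Then (W1) is clear. With $l=\lfloor c_1\sigma\rfloor$ we have $|\phi(u)|\le1-\frac{c_2}\sigma(l-|\sum_{x=1}^le^{{\rm i}ux}|)$, which gives (W3) with $d=1$.

\subsection{Central limit theorem}

Below, $S$ is interpolated linearly between integer times.

\begin{theorem}[Functional CLT and scaling]\label{t:main}
In any weak interaction limit there are $k_0,C<\infty$ and, for $k\ge k_0$, numbers $\theta_\pm,\sigma_\pm\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\epsilon$ be the sign of $S_n$. Under $Q_n$, the process
\begin{equation}
X^{(n)}_s=\frac{\epsilon S_{sn}-\theta_\epsilon sn}{\sigma_\epsilon\sqrt n},\qquad s\in[0,1],
\end{equation}
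converges weakly to standard Brownian motion. This holds as $n\to\infty$ for each fixed $k\ge k_0$, and also in any coupled limit $k\to\infty$, $n/N\to\infty$.
\item[(ii)] $1\le e^{rn}Z_n\le C$ for all $n$ and all $k\ge k_0$.
\item[(iii)] As $k\to\infty$,
\begin{equation}
r\sim a^*/N,\qquad\theta_\pm\sim b^*M/N,\qquad\sigma_\pm\sim c^*\sigma.
\end{equation}
\end{enumerate}
If $p$ is symmetric, then $\theta_+=\theta_-$ and $\sigma_+=\sigma_-$.
\end{theorem}

\noindent
Theorem~\ref{t:main} is proved in Sections~\ref{s:blocks}--\ref{s:clt}. The condition $n/N\to\infty$ cannot be relaxed, because for $n/N\to t\in(0,\infty)$ the rescaled polymer converges to $\widehat Q_t$ (Proposition~\ref{p:inv}). Inserting the values of $N$ and $M$ gives the following.

\begin{cor}[Vanishing repellence]\label{c:beta}
For every walk satisfying \eqref{mv}, the functional CLT holds for all sufficiently small $\beta$, and also when $\beta\to0$ and $\beta n^{3/2}\to\infty$. As $\beta\downarrow0$,
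\[
r\sim a^*\sigma^{-2/3}\beta^{2/3},\qquad\theta_\pm\sim b^*\sigma^{2/3}\beta^{1/3},\qquad\sigma_\pm\to c^*\sigma .
\]
\end{cor}

\begin{cor}[Diverging variance]\label{c:sigma}
In Example II with $\beta=\infty$, the functional CLT holds for all sufficiently large $\sigma$, and also when $\sigma\to\infty$ and $\sigma n^{-3/2}\to0$. As $\sigma\to\infty$,
\[
r\sim a^*(2\sigma)^{-2/3},\qquad\theta_\pm\sim2^{-1/3}b^*\sigma^{2/3},\qquad\sigma_\pm\sim c^*\sigma .
\]
\end{cor}

The closest earlier work is that of van der Hofstad, den Hollander and K\"onig \cite{HHK}, which we cite in its arXiv version. Their Theorems 2.1 and 2.4 locate $|S_n|/n$ up to a relative error that vanishes as the interaction becomes weak, and they require an exponential moment. They deduce the scaling of $r$ and $\theta^*$ in the setting of Theorem~\ref{t:Ko}. The scaling of $\sigma^*$ is conjectured in \cite[(2.5)]{HHK}. It was known, together with a coupled CLT, for simple random walk \cite{HHK2}, following the scaling of $r$ and $\theta^*$ in \cite{HH}. Corollaries~\ref{c:beta}--\ref{c:sigma} prove the conjecture, with $\sigma^*$ measured in units of $\sigma$.

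The powers of $2$ in Corollary~\ref{c:sigma} are missing in \cite{HHK}. There the probability of self-avoidance up to time $T\sigma^{2/3}$ is taken to converge to $\hE(e^{-\hH_T})$. However, the expected number of unordered coinciding pairs converges to $\frac12\hE(\hH_T)$, and the correct limit is $\hE(e^{-\hH_T/2})$; see Proposition~\ref{p:inv}.

\subsection{Large deviations}

A single long jump can move the endpoint, so for large deviations we keep the tail condition of \cite{HHK}:
\begin{equation}\label{expmom}
\sup_kE\bigl(e^{c|S_1|/\sigma}\bigr)<\infty\quad\text{for some }c>0.
\end{equation}

\begin{theorem}[Local LDP]\label{t:ldp}
Consider a weak interaction limit satisfying \eqref{expmom}. Let $n$ and $x$ depend on $k$ in such a way that $x$ is admissible at time $n$, $t=n/N\to\infty$ and $x/(tM)\to b\in\R$. Assume that $x\ne0$ or that $\beta$ stays bounded. Then
\begin{equation}\label{ldp}
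\lim_{k\to\infty}\frac1t\log\bigl[M\,E(W_n;S_n=x)\bigr]=-\hI(|b|).
\end{equation}
\end{theorem}

\noindent
Theorem~\ref{t:ldp} is proved in Section~\ref{s:ldp}. For fixed $k$, let $I^+(\theta)$ and $I^-(\theta)$ be the upper and lower limits of $-\frac1n\log E(W_n;S_n=x_n)$, along admissible $x_n\neq0$ with $x_n/n\to\theta$. Choosing $n$ large enough for each $k$ in \eqref{ldp}, we obtain:

\begin{cor}[Scaling of the rate function]
Under \eqref{expmom}, if $\theta N/M\to b\ge0$, then $NI^\pm(\theta)\to\hI(b)$. In Example I, $\beta^{-2/3}I^\pm(b\beta^{1/3})\to\sigma^{-2/3}\hI(b\sigma^{-2/3})$ for every $b\ge0$.
\end{cor}

\noindent
In \cite[Propositions 4.1 and 5.1]{HHK} such a convergence is stated for $b>b^{**}$, and the linear regime is left open. For $b<b^*$, the upper bound on the expectation is derived there after dropping the constraint $S_n\ge0$. As far as we can see, this produces $\Lambda(|\mu|)$ where $\Lambda(\mu)$ is needed, so we prove both bounds for all $b$.

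\section{Invariance principles}\label{s:inv}

From now on we work in a fixed weak interaction limit. Constants $c,C$ do not depend on $k$, and $\varphi_t$ is the centered normal density with variance $t$.

\subsection{Local estimates}

By (W2), Donsker's theorem applies to $(S_{tN}/M)_{t\ge0}$, and $\sigma$ is bounded below, so $M\to\infty$. Put $q_n=\max_xP(S_n=x)$. Fourier inversion and (W3) give
\[
q_n\le C/(\sigma\sqrt n)+C(1-c)^nq_1,\qquad n\ge1 .
\]
The second term comes from the range $\sigma|u|>1$ and from $\frac1{2\pi}\int_{-\pi}^\pi|\phi|^2=\sum_xp(x)^2\le q_1$. Since $Mq_1/N=\lambda Nq_1/2\to0$, for fixed $t>0$ we get
\begin{equation}\label{green}
\frac MN\sum_{1\le n\le tN}q_n\le C\sqrt t+o(1),\qquad M\sup_{n\ge tN}q_n\le\frac C{\sqrt t}+o(1).
\end{equation}
The same splitting of the Fourier integral, with dominated convergence on $\sigma|u|\le1$, gives
\begin{equation}\label{lclt}
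MP(S_n=x)=d\,\varphi_{n/N}(x/M)+o(1),
\end{equation}
uniformly in admissible $x$ and in $n/N$ in compact subsets of $(0,\infty)$.

\subsection{Polymers among obstacles}

We call a finite path a \emph{strand}. For a finite family of strands, let $W$ be the product of $1-\lambda\1_{\{\text{same site}\}}$ over all unordered pairs of their points, except pairs of two starting points. An \emph{obstacle} is a function $v\colon\Z\to[0,1]$. Let $V$ be the product of $1-v(x)$ over all points $x$ of the strands other than the starting points. For a single walk we write $V_n=\prod_{i=1}^n(1-v(S_i))$. Define the measure
\[
\rho_v=\frac NM\sum_xv(x)\delta_{x/M}.
\]
A collection of $l$ points with occupation numbers $\ell(x)$ \emph{generates} the obstacle $v=1-(1-\lambda)^\ell$, and then $\|\rho_v\|\le2l/N$.

\begin{prop}[Invariance principle]\label{p:inv}
Consider a fixed number of independent walks, with starting points $y_i$ and lengths $n_i$, where $y_i/M\to\hat y_i$ and $n_i/N\to t_i\in(0,\infty)$. Suppose that $\rho_v$ converges weakly to a finite measure $\rho$. Then the law of the rescaled walks, weighted with $WV$, converges weakly to the law of independent Brownian motions with starting points $\hat y_i$ and durations $t_i$, weighted with
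\[
\exp\Bigl\{-\int L^2\dd x-\int L\dd\rho\Bigr\},
\]
where $L$ is the sum of their local times.
\end{prop}

\noindent
For one walk and no obstacle, results of this kind are in \cite{Al,BS}.

\begin{proof}
\step1 First take one walk, weighted with $V$ only. Tightness holds because $V\le1$. By the Markov property it suffices to identify the limit of $E_y(V_nf(S_n/M))$ for bounded continuous $f$, small $t=\lim n/N$, and every convergent sequence $y/M$.

Expand the product $V_n$. By \eqref{green}, the term of order $i$ is at most $\|f\|_\infty[\|\rho_v\|(C\sqrt t+o(1))]^i\le2^{-i}\|f\|_\infty$. In the same way, the time tuples with a gap below $hN$ contribute $O(\sqrt h)+o(1)$ to this term. For the other tuples use \eqref{lclt}. Each gap is restricted to one residue class modulo $d$, which cancels the factor $d$. So the term converges to
\[
(-1)^i\int_{0=s_0<s_1<\dots<s_i<t}{\rm d}s\int\rho^{\otimes i}({\rm d}z)\prod_{l=1}^i\varphi_{s_l-s_{l-1}}(z_l-z_{l-1})\,\hE_{z_i}f(B_{t-s_i}),\qquad z_0=\hat y.
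\]
By Kac's moment formula this equals $\frac{(-1)^i}{i!}\hE_{\hat y}((\int L\dd\rho)^if(B_t))$. Now sum over $i$.

\step2 In general, cut the walks into pieces of about $hN$ steps. Omit from $W$ all pairs within one piece and all pairs that contain a starting point. By \eqref{green} and $\lambda N^2=2M$, this changes the weight by $O(\sqrt h)+o(1)$ in $L^1$. The corresponding omission for Brownian motion costs $O(\sqrt h)$.

Now add the pieces one at a time. If the earlier pieces have occupation numbers $\ell$, the next one sees the obstacle $v'=1-(1-v)(1-\lambda)^\ell$, and
\begin{equation}\label{linear}
0\le v+\lambda\ell-v'\le\lambda\ell v+\lambda^2\tbinom\ell2 .
\end{equation}
By \eqref{green}, $\frac NM$ times the sum of the right-hand side over $\Z$ has expectation $O(1/N)$. So, up to an error that vanishes in probability, $\rho_{v'}$ is $\rho_v$ plus twice the rescaled occupation measure of the earlier pieces. Part 1 and the extended continuous mapping theorem give convergence by induction on the number of pieces. Finally let $h\downarrow0$.
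\end{proof}

\subsection{Connectors}

The next lemma lets us join two given points through any obstacle of bounded mass. Put
\[
\psi(t,x,A)=\tfrac12\varphi_t(x)\exp\bigl\{-2(2t+A)\min\{t/|x|,2\sqrt t\}\bigr\},
\]
and let $W_n^\circ$ be $W_n$ without the factor for the pair $(0,n)$.

\begin{lemma}[Connectors]\label{l:conn}\mbox{}
\begin{enumerate}
\item[(i)] If $\|\rho\|\le A$, then
\[
\varphi_t(x)\,\hE\Bigl(e^{-\hH_t-\int L\dd\rho};\ \sup_{s\le t}|B_s-sx/t|<2\sqrt t\ \Big|\ B_t=x\Bigr)\ge\psi(t,x,A).
\]
\item[(ii)] Fix $A$, and let $t=n/N$ and $x/M$ range over compact subsets of $(0,\infty)$ and $\R$. For large $k$, all admissible $x$ and all $v$ with $\|\rho_v\|\le A$,
\[
E\Bigl(W_n^\circ V_{n-1};\ S_n=x,\ \max_{i\le n}|S_i-ix/n|\le3\sqrt t\,M\Bigr)\ge\frac d{2M}\,\psi(t,x/M,A).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The expected local time of the bridge at $y$ is
\[
\frac1{\varphi_t(x)}\int_{|y|+|x-y|}^\infty\varphi_t(u)\dd u\le\min\{t/|x|,2\sqrt t\}.
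\]
Since the bridge has exchangeable increments, the expectation of $\hH_t$ is at most $2t$ times the expected local time at $0$. The tube has probability at least $\frac12$. Apply Jensen's inequality conditionally on the tube.

(ii) Only the values of $v$ in the tube matter. Arguing by contradiction, we may therefore assume that $t$, $x/M$ and $\rho_v$ converge. Let $n'=n-\lfloor hN\rfloor$, and require the path to stay in the open tube of radius $2\sqrt tM$ up to time $n'$. Three errors arise on $\{S_n=x\}$ if we ignore the last $n-n'$ steps. We bound them with \eqref{green}.
\begin{itemize}
\item Leaving the larger tube costs at most $q_{n'}P(\max_{i\le hN}|S_i|\ge\sqrt tM/2)=O(h)/M$.
\item The obstacle costs at most $\sum_yv(y)\sum_{n'<i<n}q_iq_{n-i}=(O(\sqrt h)+o(1))/M$.
\item Self-intersections cost at most $\lambda hN\sum_{0<i<n}q_iq_{n-i}=O(h)/M$.
\end{itemize}
In the main term, the last steps contribute $\frac dM[\varphi_h((x-S_{n'})/M)+o(1)]$ by \eqref{lclt}. By Proposition~\ref{p:inv}, the lower limit of $M/d$ times the main term is at least the left-hand side in (i). Take $h$ small.
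\end{proof}

\section{Straight blocks and defects}\label{s:blocks}

In this section we cut the path into blocks and show that atypical blocks are sparse. This yields Theorem~\ref{t:main}(ii) and the scaling of $r$. For $T>0$ put
\[
m=\lfloor TN\rfloor,\qquad U=b^*TM,\qquad z=e^{rm},\qquad\delta_0=10^{-3}.
\]
``For large $T$ and $k$'' means for all large $T$, and all $k$ large enough depending on $T$.

\subsection{Straight blocks and bridges}

A \emph{block} is an $m$-step path $\omega$, shifted so that $\omega_0=0$. Its \emph{size} is $R(\omega)=1+\max_i|\omega_i|/U$. It is \emph{$\delta$-straight with direction $\epsilon\in\{+,-\}$} if
\[
|\omega_m-\epsilon U|\le\delta U\qquad\text{and}\qquad\max_i|\omega_i-i\omega_m/m|\le\delta U .
\]
Such a block stays within $2\delta U$ of the line $i\mapsto\epsilon iU/m$. \emph{Straight} means $\delta_0$-straight. By (W2), truncation and Doob's inequality, $R^2$ is uniformly integrable in $k$ for fixed $T$.

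\begin{lemma}\label{l:straight}
For $\delta\in(0,\delta_0]$ there is $c(\delta)>0$ such that, for large $T$ and $k$,
\[
E(W_m;\text{ the block is not $\delta$-straight})\le e^{-(a^*+c(\delta))T}.
\]
\end{lemma}

\begin{proof}
Put $\delta'=\delta b^*/4$. By Proposition~\ref{p:inv}, it suffices to bound the $e^{-\hH_T}$-weight of the Brownian paths that leave both strips $|B_s\mp b^*s|<\delta'T$. Let $\eta=\delta'/5$. Theorem~\ref{t:EdLDP}(i) and Chebyshev's inequality give $c>0$ with
\[
\hE\bigl(e^{-\hH_t};\,\bigl||B_t|-b^*t\bigr|\ge\eta t\bigr)\le e^{-(a^*+c)t}\qquad\text{for large }t.
\]
Split $[0,T]$ into $j$ equal intervals, and apply this bound to each interval and to each union of two neighbors, dropping all other interactions with it. Outside a set of weight $e^{-(a^*+c/j)T+o(T)}$, all these increments have absolute speed within $\eta$ of $b^*$. They then have the same sign, so at the grid points the path is within $\eta T$ of one of the lines $\pm b^*s$. The probability of moving by $\delta'T/2$ within some interval is at most $4je^{-\delta'^2jT/8}$. Choose $j$ with $b^*/j<\delta'/4$ and $\delta'^2j/8>a^*+1$.
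\end{proof}

Give a block the \emph{score} $s_\epsilon(\omega)=1$ if it is straight with direction $\epsilon$, and $s_\epsilon(\omega)=-3R(\omega)$ otherwise. Note that $s_++s_-<0$. A sequence of blocks satisfies the \emph{forward condition} (for $\epsilon$) if each initial segment has non-negative total score. The \emph{backward condition} is the same for final segments. For $\epsilon=+$ and a path started at $0$, the forward condition implies:
\begin{equation}\label{cone}
\begin{gathered}
\text{the first block is straight, all later blocks lie in $[U/2,\infty)$,}\\
\text{and block $l$ lies within $2lU$ of $0$.}
\end{gathered}
\end{equation}
Indeed, if $l'$ of the first $l$ blocks have score $1$, then these advance by between $0.999\,l'U$ and $1.001\,l'U$, while the sizes of the others add up to at most $l'/3$. The mirror statement holds for the backward condition.

An \emph{$(\epsilon,\delta)$-bridge} is a sequence that satisfies both conditions and whose first and last blocks are $\delta$-straight.

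\begin{lemma}[Gluing]\label{l:glue}
There is $C_1$ such that, for each $\delta\in(0,\delta_0]$ and large $T$ and $k$,
\begin{equation}\label{glue}
z^jE\bigl(W_{jm};\text{ the path is an $(\epsilon,\delta)$-bridge}\bigr)\le e^{C_1\sqrt\delta\,T}\qquad\text{for all }j.
\end{equation}
Moreover, $rN\to a^*$, and hence $z\to e^{a^*T}$.
\end{lemma}

\begin{proof}
Take $\epsilon=+$, and call the expectation $G$. Concatenate $l$ bridges, each followed by a connector as in Lemma~\ref{l:conn}(ii), with $n'=\lfloor\delta^{3/2}TN\rfloor$ steps and displacement in $[5\delta U,6\delta U]$. By \eqref{cone}, different bridges are disjoint, and a connector meets only the two adjacent blocks. These generate an obstacle of mass at most $4T$. After summing over its displacement, each connector contributes at least $e^{-C_1\sqrt\delta T}$. Hence $Z_{l(jm+n')}\ge(Ge^{-C_1\sqrt\delta T})^l$. Let $l\to\infty$ and use $r\ge0$ to get \eqref{glue}.

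For $j=1$, Proposition~\ref{p:inv} and Lemma~\ref{l:straight} give $G\ge\widehat Z_T/3$. Also, $1\le zZ_m$ and $Z_m\to\widehat Z_T$. So all limit points of $rN$ lie between $-\frac1T\log\widehat Z_T$ and $C_1\sqrt\delta-\frac1T\log(\widehat Z_T/3)$. Let $T\to\infty$ and then $\delta\downarrow0$.
\end{proof}

\subsection{Defects}

For a block $\omega$ let $\Theta_\omega=\frac1N\sum_{i<m}\delta_{\omega_i/M}$. For a finite measure $\Theta$ put
\[
\Gamma(\Theta)=\int\Theta([y,y+1])^2\dd y=\iint(1-|x-x'|)_+\,\Theta({\rm d}x)\Theta({\rm d}x').
\]
This functional is weakly continuous, and at the Brownian occupation measure it is at most $\hH_T$. Call $\omega$ \emph{regular} if $\Gamma(\Theta_\omega)\le(a^*+1)T$ and $\omega$ has at most $\sqrt N/\lambda$ coinciding pairs. By \eqref{linear}, the obstacle $v$ generated by $\omega_0,\dots,\omega_{m-1}$ then satisfies $\|\rho_v-2\Theta_\omega\|\le2/\sqrt N$.

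Within a path, the \emph{track} of a straight block that starts at $x$ and has direction $\epsilon$ is the interval between $x$ and $x+\epsilon U$. Block $i$ is \emph{sound} if it is straight and regular, and its track overlaps that of each earlier straight regular block in length at most $U/20$. Its \emph{defect} $D_i$ is $0$ if it is sound, and is its size otherwise. Let $w_i$ be the product of the factors of the polymer weight over the pairs whose later time lies in $((i-1)m,im]$.

\begin{lemma}[Cost of a defect]\label{l:defect}
There is $c_0>0$ such that, for large $T$ and $k$, some non-increasing function $g$ satisfies
\[
zE(w_i;D_i>x\mid\text{first $i-1$ blocks})\le g(x),\qquad\int_0^\infty(1+x)g(x)\dd x\le e^{-c_0T},
\]
for all $i$, all $x\ge0$ and all values of the first $i-1$ blocks.
\end{lemma}

\begin{proof}
\step1 It suffices to find $c>0$, independent of $T$, with
\begin{equation}\label{unsound}
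E(w_i;D_i>0\mid\text{first $i-1$ blocks})\le e^{-(a^*+c)T}.
\end{equation}
Indeed, we can then take $g(x)=z\min\{e^{-(a^*+c)T},P(R>x)\}$. By uniform integrability and Gaussian tails, $E(R^2;R>A)\le e^{-(a^*+1)T}$ for a suitable absolute constant $A$. Split the integral at $A$ and use $z\to e^{a^*T}$.

Blocks that are not straight are covered by Lemma~\ref{l:straight}. Irregular blocks have weight at most $e^{-(a^*+1)T}+o(1)$, by Proposition~\ref{p:inv} and the bound $W_m\le e^{-\sqrt N}$ when there are too many coincidences.

\step2 It remains to treat a straight block, say with direction $+$, whose track overlaps that of an earlier straight regular block $\omega'$ by more than $U/20$. Whether this happens is decided by the past and the direction. Shift the start of block $i$ to $0$, and let $J$ be the middle half of the overlap. Then $\omega'$ spends at least $m/50$ steps in $J$, and block $i$ passes beyond $J$ by at least $U/100$. Keep only the obstacle generated by $\omega'$.

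Along any sequence of such pasts we may pass to a subsequence on which $J/M$ and the obstacle converge. By Proposition~\ref{p:inv} we must then bound
\begin{equation}\label{overlap}
\hE\Bigl(e^{-\hH_T-2\int L\dd\Theta};\ \max_{s\le T}B_s\ge\max J+2\Bigr),
\end{equation}
where now $J\subset[2,b^*T]$ is a closed interval, $\Theta(J)\ge T/50$ and $\Gamma(\Theta)\le(a^*+1)T$.

\step3 The function $y\mapsto\Theta([y,y+1])$ has integral at least $T/50$ over $J-[0,1]$, and its square has integral at most $(a^*+1)T$. By the Cauchy-Schwarz inequality, there are at least $c_2T$ points $y\in J-[0,1]$, at mutual distance at least $2$, with $\Theta([y,y+1])\ge c_1$. Here $c_1,c_2>0$ are absolute constants.

For each such $y$, let $Y_y$ be the minimum over $[y,y+1]$ of the local time accumulated between the hitting times of $y$ and $y+2$. The $Y_y$ are i.i.d., and positive by the Ray-Knight theorem. So there is an absolute constant $u>0$ such that at least half of them exceed $u$, except with probability $e^{-(a^*+1)T}$. Hence \eqref{overlap} is at most $e^{-(a^*+1)T}+e^{-c_1c_2uT}\widehat Z_T$. This proves \eqref{unsound}.
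\end{proof}

In a path of $j$ blocks, call an index $i$ \emph{calm} if $\sum_{l\in I}D_l\le|I|/1000$ for every interval $I$ with $i\in I\subset\{1,\dots,j\}$.

\begin{lemma}\label{l:calm}
If $i$ is calm, then block $i$ is straight, with direction $\epsilon$ say, and the total score $s_\epsilon$ of every interval $I\ni i$ is at least $|I|/2$.
\end{lemma}

\begin{proof}
Let $l=|I|$, and let $n_\pm$ count the sound blocks in $I$ with direction $\pm$. Then $n_++n_-\ge0.999\,l$. Their tracks have small overlaps, so the range of the path over $I$ is at least $[0.95(n_++n_-)-2\delta_0]U$. On the other hand, this range is either a rise or a fall of the path. Adding up the largest rise, respectively fall, within each block, we see that it is at most $[\max\{n_+,n_-\}+4\delta_0l+2\sum_ID]U$. Hence $\max\{n_+,n_-\}\ge0.94\,l$.

Such a majority cannot change direction when one index is added to $I$. So it has direction $\epsilon$ for all $I\ni i$. The total score is at least $0.94\,l-6.01\cdot0.06\,l-0.003\,l\ge l/2$.
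\end{proof}

\subsection{A uniform bound on the partition function}

Let $\sW_j$ be the measure $z^jW_{jm}\dd P$ on paths of $j$ blocks. Put $\eta=10^{-5}$ and $\kappa=\eta/12$.

\begin{prop}\label{p:peierls}
For every sufficiently large $T$ there is $K$ such that, for large $k$ and all $j$,
\[
\|\sW_j\|\le K,\qquad\sW_j\Bigl(\sum_{i\le j}D_i>\eta j,\ \max_{i\le j}D_i\le\kappa j\Bigr)\le2Kj^{-5}.
\]
\end{prop}

\begin{proof}
Choose $\delta\le\delta_0$ with $C_1\sqrt\delta\le c_0/2$, and put $K=4e^{c_0T/2}$. Take $T$ so large that $Ke^{-c_0T}\le\kappa^2/100$. We use induction on $j$, and assume that $\|\sW_i\|\le K$ for $i<j$.

\step1 Let $\emptyset\ne A\subset\{1,\dots,j\}$. Keep the factors $w_i$ for $i\in A$, and the interaction inside each maximal run of blocks outside $A$. Drop all other factors, and integrate from the last block to the first. For non-decreasing $f$ with $f(0)=0$, this gives
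\begin{equation}\label{peierls}
\int\prod_{i\in A}f(D_i)\dd\sW_j\le K\Bigl(K\int_0^\infty g\dd f\Bigr)^{|A|}.
\end{equation}
In particular, for an interval $I$ of length $l$,
\begin{equation}\label{big}
\sW_j\bigl(\max\nolimits_ID>\kappa l\bigr)\le K^2l\,g(\kappa l),\qquad\sum_{l\ge1}K^2l\,g(\kappa l)\le K^2\kappa^{-2}e^{-c_0T}\le\frac K{100}.
\end{equation}

\step2 For $l\geq 2$ put $t=(\log l)/(2\kappa l)$ and $f(x)=e^{t\min\{x,\kappa l\}}-1$. For $x<\kappa l$ we have $f'(x)\le t(1+tx\sqrt l)\le t(1+x)/\kappa$. Expanding the product and using \eqref{peierls}, we get
\[
\int\Bigl(\prod_{i\in I}(1+f(D_i))-1\Bigr)\dd\sW_j\le K\exp\{lKe^{-c_0T}t/\kappa\}\le Kl .
\]
Since $e^{t\eta l}=l^6$, it follows that
\begin{equation}\label{small}
\sW_j\bigl(\textstyle\sum_ID>\eta l,\ \max_ID\le\kappa l\bigr)\le2Kl^{-5}.
\end{equation}
This event is empty for $l<1/\kappa$, because a non-zero defect is at least $1$.

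\step3 Summing \eqref{big} and \eqref{small} over initial and final intervals shows that the paths for which $1$ or $j$ is not calm have mass at most $K/25$. By Lemma~\ref{l:straight} and the induction hypothesis, those whose first or last block is not $\delta$-straight have mass at most $K/50$, if $T$ is large. By Lemma~\ref{l:calm}, every other path is an $(\epsilon,\delta)$-bridge for some $\epsilon$. By \eqref{glue}, these have mass at most $2e^{c_0T/2}=K/2$. Thus $\|\sW_j\|\le K$.
\end{proof}

\noindent
It follows that $e^{rn}Z_n\le zK$ for all $n$. This is Theorem~\ref{t:main}(ii).

\section{Proof of Theorem~\ref{t:main}}\label{s:clt}

Fix $T$ as in Proposition~\ref{p:peierls}, with $3\sqrt T\le\delta_0b^*T$, and let $k\ge k_0$ with $k_0$ large. Constants may now depend on $T$.

\subsection{Regenerations}

Split an $n$-step path into blocks. If $m$ does not divide $n$, the last block is incomplete and counts as not straight. An even index $i$, with blocks on both sides, is an \emph{$\epsilon$-cut} if block $i$ is straight with direction $\epsilon$, the blocks before it satisfy the backward condition, and those after it satisfy the forward condition. Since $s_++s_-<0$, all cuts of a path have the same direction. By \eqref{cone}, this direction is the sign of $S_n$. We describe the case $\epsilon=+$.

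By \eqref{cone}, the parts before and after a cut are disjoint, and the cut block meets only its two neighbors $\omega',\omega''$. Its displacement $x$ lies in the set $\mathcal X$ of admissible points within $\delta_0U$ of $U$. Given $x$ and the shapes of all other blocks, the cut block has total weight
\[
\Psi(\omega',x,\omega'')=zE\bigl(W_mV_{m-1};\text{ the block is straight},\ S_m=x\bigr).
\]
Here the obstacle is generated by $\omega'$, placed to end at $0$, and $\omega''$, placed to start at $x$, without these two junction points. By Lemma~\ref{l:conn}(ii) and \eqref{green}, there is $c>0$ with
\[
\chi:=c/M\le\Psi\le C/M .
\]
At each cut, toss an independent coin with success probability $\chi/\Psi$. This probability is at least some $\pi_*>0$. A cut with a successful coin is a \emph{regeneration}.

For a finite path $\omega$ with $|\omega|$ steps, let $\nu(\omega)$ be $e^{r|\omega|}W(\omega)P(\omega)$ times the probability that $\omega$, taken on its own, has no regeneration. A path with at least one regeneration decomposes as
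\begin{equation}\label{decomp}
(\alpha,x_0,\gamma_1,x_1,\dots,\gamma_l,x_l,\zeta),\qquad l\ge0,
\end{equation}
where the $x_i\in\mathcal X$ are the displacements of the regeneration blocks. The pieces $\alpha$ and $\gamma_i$ have an odd number of blocks. The piece $\alpha$ satisfies the backward condition, $\zeta$ the forward condition, and each $\gamma_i$ both.

Scores are additive, so an index inside one of these pieces is a cut of the whole path if and only if it is a cut of that piece. Its coin depends on that piece only, because cuts are even. Summing over each regeneration block at given displacement produces the factor $\Psi\cdot\chi/\Psi=\chi$. Hence, under $e^{rn}W_n\dd P$ with coins, the configuration \eqref{decomp} has weight
\begin{equation}\label{product}
\nu(\alpha)\,\chi\prod_{i=1}^lf(\gamma_i,x_i)\;\nu(\zeta),\qquad f(\gamma,x)=\chi\nu(\gamma).
\end{equation}
We call $(\gamma,x)$ a \emph{cycle}. Let $2\tau$ be its number of blocks, including the regeneration block, and let $\xi$ be its absolute displacement. By \eqref{cone}, $U/2\le\xi$ and the cycle stays within $4\tau U$ of its start. Let $F$ be the total mass of $f$. Note that $\chi|\mathcal X|$ is bounded above and below.

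\begin{lemma}\label{l:noreg}
Let $j=\lfloor n/m\rfloor\ge1$. The $n$-step paths whose blocks all have size at most $\kappa j$ have $\nu$-mass at most $Cj^{-5}$. The other $n$-step paths have $\nu$-mass at most $CjP(R>\kappa j)$.
\end{lemma}

\begin{lemma}\label{l:moments}
We have $c\le f(\tau=1)\le F\le1$, and $\sum f\,\tau^2\1_{\{\tau>l\}}\to0$ as $l\to\infty$, uniformly in $k$.
\end{lemma}

\noindent
These lemmas are proved in Section~\ref{s:lemmas}. Since $R^2$ is uniformly integrable, the bounds in Lemma~\ref{l:noreg} are summable over $j$, uniformly in $k$.

\subsection{Proof of Theorem~\ref{t:main}(i) and (iii)}

\step1 Let $\bar P$ be the law of i.i.d.\ cycles with distribution $f/F$. Define
\[
\theta_+=\frac{\bar E\xi}{2m\bar E\tau},\qquad Y=\xi-2m\theta_+\tau,\qquad\sigma_+^2=\frac{\bar E(Y^2)}{2m\bar E\tau}.
\]
Define $\theta_-,\sigma_-$ in the same way from the cycles with direction $-$. The two constructions are mirror images if $p$ is symmetric. By Lemma~\ref{l:moments}, $\tau^2$ and $(Y/U)^2$ are uniformly integrable. Given $\gamma$, the variable $x$ is uniform on $\mathcal X$, so $\bar E(Y^2)\ge cU^2$.

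\step2 Let $\bar u(L)$ be the probability that some partial sum of the $\tau_i$ equals $L$. We claim that
\begin{equation}\label{renewal}
\bar u(L)-1/\bar E\tau\to0\quad\text{as }L\to\infty,\text{ uniformly in }k.
\end{equation}
The sequences $(\bar P(\tau>i))_{i\ge0}$ form a relatively compact set in the convolution algebra $\ell^1(\N_0)$. Each element of its closure has generating function $(1-\bar Es^\tau)/(1-s)$ for a law with finite mean and an atom at $1$. This function has no zero for $|s|\le1$. By Wiener's lemma and the continuity of inversion, the inverses also form a relatively compact set. These inverses are the sequences $\bar u(i)-\bar u(i-1)$, and \eqref{renewal} follows.

\step3 Consider any sequence of pairs $(k,n)$ with $k\ge k_0$ and $n/m\to\infty$. We show that, for bounded Lipschitz $G$ and each $\epsilon$,
\begin{equation}\label{goal}
E_{Q_n}\bigl(G(X^{(n)})-\hE G(B);\ \operatorname{sign}S_n=\epsilon\bigr)\to0 .
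\end{equation}
This gives (i). Since $e^{rn}Z_n\ge1$, we may replace $Q_n$ by $e^{rn}W_n\dd P$. By Lemma~\ref{l:noreg}, paths without regeneration have vanishing mass. In \eqref{product}, the sum over cycles of a given total length is at most $1$, because $F\le1$. So Lemma~\ref{l:noreg} also lets us restrict $\alpha$ and $\zeta$ to a bounded number of blocks, at an arbitrarily small cost. Their total mass is bounded, and by \eqref{cone} they move the path by $O(U)$.

Given $\alpha$ and $\zeta$, the cycles satisfy $\sum\tau_i=L$ for some $L=n/(2m)+O(1)$. Their weight is $F^l\dd\bar P$, where $l$ is their number. It thus suffices to prove the following under $\bar P$ conditioned on a renewal at $L$:
\begin{enumerate}
\item[(a)] $X^{(n)}$ converges weakly to $B$;
\item[(b)] $l\,\bar E\tau/L\to1$ in probability.
\end{enumerate}
Indeed, (b) implies that $F^l-F^{L/\bar E\tau}\to0$ in probability, uniformly in $F\in(0,1]$, and $F^{L/\bar E\tau}$ is deterministic.

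\step4 Without the conditioning, (a) and (b) follow from the weak law for $\sum\tau_i$, Donsker's theorem for $\sum Y_i$ under the Lindeberg condition, and a random time change. Here we use that $\max\tau_i=o(\sqrt L)$ in probability, so the motion within a cycle is negligible on the scale $\sigma_\epsilon\sqrt n\asymp U\sqrt L$.

Let $L'$ be the first renewal at or after $L-L^{1/3}$. For the cycles up to $L'$, the conditioned law has density $\bar u(L-L')/\bar u(L)$ with respect to $\bar P$, where $\bar u$ vanishes at negative integers. The overshoot $L'-(L-L^{1/3})$ is tight, since $\tau$ is uniformly integrable. By \eqref{renewal}, the density tends to $1$ in probability, and hence in $L^1$. The remaining cycles number at most $L^{1/3}$ and move the path by $O(UL^{1/3})$. This proves (a) and (b), and therefore \eqref{goal}.

\step5 The scaling of $r$ is in Lemma~\ref{l:glue}. For fixed $t$ and $n=\lfloor tN\rfloor$, Proposition~\ref{p:inv} shows that the law of $S_n/M$ under $Q_n$ converges to that of $B_t$ under $\widehat Q_t$. Let $t=t_k\to\infty$ slowly enough. By Theorem~\ref{t:EdCLT} and the symmetry of $\widehat Q_t$, each sign of $S_n$ then has probability tending to $\frac12$, and given either sign,
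\[
\frac{|S_n|-b^*tM}{c^*M\sqrt t}
\]
is asymptotically standard normal. By \eqref{goal}, so is $(|S_n|-\theta_\epsilon n)/(\sigma_\epsilon\sqrt n)$ given the sign $\epsilon$. Convergence of types yields $\sigma_\epsilon\sqrt n\sim c^*M\sqrt t$ and $\theta_\epsilon n-b^*tM=o(M\sqrt t)$. This proves (iii).\qed

\subsection{Proof of Lemmas~\ref{l:noreg} and \ref{l:moments}}\label{s:lemmas}

\begin{proof}[Proof of Lemma~\ref{l:noreg}]
The second bound follows by decoupling a large block from the rest and using Theorem~\ref{t:main}(ii).

For the first we may assume that $j\ge10$ and, by Proposition~\ref{p:peierls}, that $\sum_{i\le j}D_i\le\eta j$. The indices that are not calm, among the $j$ complete blocks, are covered by intervals $I$ with $|I|<1000\sum_ID$. We can choose a subcover in which each index is used at most twice. So there are at most $2000\eta j=0.02j$ such indices. At least $j/8$ even indices in $[2,j/2]$ are therefore calm.

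By Lemma~\ref{l:calm} they are cuts. An incomplete last block does no harm, since its score is at least $-3\kappa j$ and the complete blocks after the cut have total score at least $j/4-1/2$. All these coins fail with probability at most $(1-\pi_*)^{j/8}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:moments}]
\step1 A single straight block is a possible $\gamma$, which gives $f(\tau=1)\ge c$. By \eqref{product}, the total $f$-weight of the sequences of cycles with $\sum\tau_i=L$ is at most $\chi|\mathcal X|\,\|\sW_{2L-1}\|\le C$. If $F>1$, this weight would be unbounded in $L$. Hence $F\le1$.

\step2 We claim that, for $A\ge3$,
\begin{equation}\label{marked}
\sum_\gamma\nu(\gamma)\sum_{\omega\in\gamma}R(\omega)^2\1_{\{R(\omega)>A\}}\le CE(R^2;R>A),
\end{equation}
where $\gamma$ ranges over the first components of cycles and $\omega$ over the blocks of $\gamma$. This implies the lemma. Indeed, let $\gamma$ have $j>l$ blocks. Those $\gamma$ in which all sizes are at most $\kappa j$ are covered by Lemma~\ref{l:noreg}. For the others, $j^2\le\kappa^{-2}\sum_{\omega\in\gamma}R(\omega)^2\1_{\{R(\omega)>\kappa l\}}$.

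\step3 Mark a block of $\gamma$ of size above $A$. It is not straight, so it is neither first nor last. Let $\Omega$ be this block if its index is even, and this block with its two neighbors if its index is odd. Then $\gamma=(\gamma',\Omega,\gamma'')$, where $\gamma'$ and $\gamma''$ have an odd number of blocks.

Drop the interaction between the three parts and inside $\Omega$, and ignore the coins in $\Omega$. A cut of $\gamma$ that lies in $\gamma'$ is also a cut of $\gamma'$, with the same coin, and likewise for $\gamma''$. So we obtain an upper bound by tossing coins at all cuts of $\gamma'$ and of $\gamma''$, and requiring that no successful one is a cut of $\gamma$. Decompose at the successful coins:
\[
\gamma'=(\gamma_l,x_l,\dots,\gamma_1,x_1,\zeta),\qquad\gamma''=(\alpha,x_1',\gamma_1',\dots,x'_{l'},\gamma'_{l'}),\qquad l,l'\ge0.
\]
The $(\gamma_i,x_i)$ and $(\gamma_i',x_i')$ are cycles, because $\gamma$ satisfies both conditions. By \eqref{product}, the weight is at most
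\[
z^3P(\Omega)\,\nu(\zeta)\,\nu(\alpha)\prod_{i\le l}f(\gamma_i,x_i)\prod_{i\le l'}f(\gamma_i',x_i').
\]

\step4 Let $y\le0$ be the minimal score of a possibly empty initial segment of $(\Omega,\gamma'')$. The blocks after $\alpha$ satisfy the forward condition, so $y$ depends only on $(\Omega,\alpha)$. Let $\Sigma_h$ be the total score of $(\gamma_h,x_h,\dots,\gamma_1,x_1,\zeta)$, and $\Sigma_0$ that of $\zeta$. The forward condition for $\gamma$ gives $\Sigma_l+y\ge0$. For $1\le h\le l$, the regeneration $x_h$ is not a cut of $\gamma$, which means that $\Sigma_{h-1}+y<0$.

Thus $l$ is the \emph{first} index with $\Sigma_l+y\ge0$. Since $f$ is a sub-probability measure, the sum of $\prod_{i\le l}f(\gamma_i,x_i)$ over all $l$ and all cycles with this property is at most $1$. The same argument applies to $l'$, with a threshold that depends only on $(\zeta,\Omega)$. The sums of $\nu(\zeta)$ and $\nu(\alpha)$ are bounded by Lemma~\ref{l:noreg}. Summing over $\Omega$ gives \eqref{marked}.
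\end{proof}

\section{Proof of Theorem~\ref{t:ldp}}\label{s:ldp}

By \eqref{expmom}, for each $\alpha>0$, large $k$ and all $n$,
\begin{equation}\label{mgf}
E\bigl(e^{\alpha|S_n|/M}\bigr)\le2e^{C\alpha^2n/N}.
\end{equation}

\subsection{Upper bound}

\begin{prop}\label{p:upper}
Let $n=j\lfloor N\rfloor$, where $j\to\infty$ as $k\to\infty$. For every $\mu\in\R$,
\[
\limsup_{k\to\infty}\frac1j\log E\bigl(W_ne^{\mu|S_n|/M}\bigr)\le\Lambda(\mu).
\]
\end{prop}

\noindent
This gives the upper bound in \eqref{ldp}. Indeed, choose a multiple $n'$ of $\lfloor N\rfloor$ with $\lfloor N\rfloor\le n-n'\le2N$. For $\delta>0$,
\[
E(W_n;S_n=x)\le q_{n-n'}E\bigl(W_{n'};|S_{n'}-x|\le\delta tM\bigr)+q_{n'}P\bigl(|S_{n-n'}|>\delta tM\bigr).
\]
Both factors $q$ are $O(1/M)$, and the last probability is superexponentially small in $t$ by \eqref{mgf}. Apply Chebyshev's inequality and Proposition~\ref{p:upper}, let $\delta\downarrow0$, and optimize over $\mu$.

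\begin{proof}[Proof of Proposition~\ref{p:upper}]
For $\mu\ge0$ the expectation is submultiplicative in $n$. Cut the path into pieces of $T\lfloor N\rfloor$ steps, use Proposition~\ref{p:inv} and \eqref{mgf}, and let $T\to\infty$.

For $\mu<0$ we cut space instead of time. Put $a=-\Lambda(\mu)>0$, $X_i=S_{i\lfloor N\rfloor}/M$ and $\Delta_i=|X_i-X_{i-1}|$. Call the path from $X_{i-1}$ to $X_i$ the $i$-th \emph{segment}. We must show that $E(W_ne^{aj+\mu|X_j|})\le e^{o(j)}$.

\step1 Fix $\eta>0$. By \eqref{mgf}, there are $A=A(a)$ and $D=D(a,\eta)$ such that, except with probability $2e^{-(a+1)j}$,
\[
\sum_i(\Delta_i+1)\le Aj,\qquad\sum_i(\Delta_i+1)\1_{\{\Delta_i>D\}}\le\eta j .
\]
Fix an integer $w>2D$. For $h_0\in\{0,\dots,w-1\}$, divide $\R$ into \emph{slabs} of width $w$, so that $X_i$ lies in slab $Y_i=\lfloor(X_i-h_0)/w\rfloor$. The average of $|Y_i-Y_{i-1}|$ over $h_0$ is at most $(\Delta_i+1)/w$. So some $h_0$ satisfies
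\begin{equation}\label{offset}
\sum_i|Y_i-Y_{i-1}|\le s:=3Aj/w,\qquad\sum_i|Y_i-Y_{i-1}|\1_{\{\Delta_i>D\}}\le3\eta j/w .
\end{equation}
Call segment $i$ a \emph{switch} if $Y_i\ne Y_{i-1}$, and a \emph{long} switch if also $\Delta_i>D$. A \emph{pattern} consists of $h_0$, the sequence $(Y_i)$ and the set of long switches. At most $\exp\{O(jw^{-1}\log w)\}$ patterns satisfy \eqref{offset}.

\step2 Fix a pattern. The switches cut the path into \emph{visits}, each belonging to one slab. Keep only the interaction among the visits to the same slab. Bound the transition probability of each switch by $C/M$. The starting point of the next visit then ranges freely over the $O(wM)$ sites of its slab. Hence
\begin{equation}\label{factor}
E(W_n;\text{ pattern})\le(Cw)^s\prod_{\text{visited slabs}}\Phi .
\end{equation}
Here $\Phi$ is the expectation of $W$ for independent strands, one for each visit to the slab, with independent uniform starting points in the slab. (The very first visit starts at $0$.) We retain two constraints. All segment endpoints lie in the slab. A visit that is entered or left by a switch that is not long starts or ends within $D$ of the corresponding side. Below, $h$ is the number of segments in all visits to the slab, and visits without segments are discarded from $W$.

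\step3 Fix an integer $A'>24a$, and call a slab \emph{crowded} if $h\ge A'w$. Consider Brownian strands made of $A'w$ unit segments in total, all starting in the slab. With probability at least $1-2^{A'w}(4e^{-w^2/2})^{A'w/2}$, half of the segments stay within $w$ of their start. In that case $\int L^2\ge A'^2w/12$, by the Cauchy-Schwarz inequality.

So, for large $w$ and $k$, Proposition~\ref{p:inv} bounds the weight of any batch of $A'w$ segments by $e^{-2aA'w}$, uniformly in the starting points. Split the segments of a crowded slab into such batches, in order of time. This gives $e^{ah}\Phi\le1$.

\step4 Call a slab that is not crowded \emph{exceptional} if it contains $X_0$ or $X_j$, has more than $1/\eta$ visits, or is entered, left or jumped over by a long switch. By \eqref{offset}, there are at most $2+\eta(s+1)+6\eta j/w$ such slabs, and each has $e^{ah}\Phi\le e^{aA'w}$. Together they contribute at most $e^{C\eta j+O(w)}$, where $C$ depends only on $a$.

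\step5 In any remaining slab, each visit after the first enters on the side where the previous one left. Unless the slab lies between $X_0$ and $X_j$, the last visit leaves on the side where the first one entered. Both statements stay true when visits without segments are discarded, because $w>2D$. There are finitely many types of such slabs. By Proposition~\ref{p:inv}, we may therefore bound $\Phi$ by its Brownian analogue.

Join consecutive Brownian strands by bridges of duration $u=w^{-1/2}$. There are at most $1/\eta$ gaps, each of length at most $D$, and the total duration $h'$ is at most $A'w+1$. By Lemma~\ref{l:conn}(i), each bridge costs at most a factor $e^{O(w^{3/4})}$. Integration over the starting points turns the joined strands into a single Brownian motion. Put $\ell=w$ for slabs between $X_0$ and $X_j$, and $\ell=D$ for the others. Then
\[
\Phi\le e^{O(w^{3/4})}\,\hE\bigl(e^{-\hH_{h'}};|B_{h'}|\le\ell\bigr)\le e^{|\mu|\ell-ah+o(w)},
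\]
by Theorem~\ref{t:EdLDP}(i). Here $o(w)$ refers to $w\to\infty$ with $\eta$ fixed.

\step6 The slabs between $X_0$ and $X_j$ have total width at most $|X_j|$. At most $s+1$ slabs are visited, and $j\le s+\sum h$. Insert parts 3--5 into \eqref{factor} and sum over the patterns, to get
\[
\limsup_{k\to\infty}\frac1j\log E\bigl(W_ne^{aj+\mu|X_j|}\bigr)\le C\eta+O(w^{-1}\log w)+o(w)/w .
\]
Let $w\to\infty$ and then $\eta\downarrow0$.
\end{proof}

\subsection{Lower bound}

By reflection we may assume that $x\ge0$. Fix $b'>\max\{b,b^{**}\}$, a small $\delta>0$ and a large integer $T$. We build a path that first makes a long excursion to the left of $0$ and then moves to $x$ at speed about $b'$.

A \emph{module} is an open set $\mathcal M$ of configurations of Brownian strands of given durations, all contained in an interval $(0,w)$. Its \emph{weight} is $\int\hE_{\mathbf y}(e^{-\int L^2};\mathcal M)\dd\mathbf y$, the integral being over the starting points. A point is \emph{near} a side of $(0,w)$ if its distance to that side is less than $\delta T$.

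\step1 The \emph{straight module} has $w=(b'+\delta/2)T$ and one strand of duration $T$, which starts near the left side and ends near the right side. By Theorem~\ref{t:EdLDP}(iii), its weight is at least $e^{-\hI(b')T-o(T)}$.

\step2 For the \emph{loop module}, start from the paths with $|B_T-3\delta T|\le T^{2/3}$. Their weight is at least $e^{-\hI(0)T-o(T)}$. This remains true if we discard the paths with $\max|B|>CT$, and those that oscillate by more than $\delta T/10$ during some time interval $[i,i+1]$.

Each remaining path has two such intervals, neither first nor last, on which it is within $\delta T/5$ of its minimum and of its maximum, respectively. They are distinct and not adjacent, since the range exceeds $2\delta T$. At a polynomial cost in $T$, fix these intervals and the integer parts of the minimum and the maximum. Delete the two intervals and bound their transition densities by $1$. Then translate, letting the first starting point range over a unit interval.

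We obtain a module with $2\delta T<w\le CT$, three strands of total duration $T-2$, and weight at least $e^{-\hI(0)T-o(T)}$. The middle strand runs from near one side to near the other. The third strand, followed by the first, runs in the opposite direction, with a gap of length between $2\delta T$ and $4\delta T$ in between.

\step3 The discrete weight of a module is the sum of $E_{\mathbf y}(W;\mathcal M)$ over distinct starting points in prescribed residue classes modulo $d$, with a factor $d/M$ for each strand. By Proposition~\ref{p:inv} and Fatou's lemma, it is at least half the Brownian weight for large $k$.

Place modules side by side at distance $\lceil\delta TM\rceil$, covering neither $0$ nor $x$. Put as many straight modules between $0$ and $x$ as fit, and put loop modules to the left of $0$. Different modules do not interact. The path goes from $0$ leftwards through all loop modules, returns through them, passes through the straight modules and ends at $x$. The strands are joined by connectors.

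At most four connectors are special: the first, the one at the turning point, the one leaving the loop modules, and the last. All others get $\lfloor\delta^{3/2}TN\rfloor$ steps. Take as many loop modules as possible while leaving at least $10N$ steps, and share these steps equally among the special connectors. This fixes all times. We choose the residue classes so that every starting point is admissible.

\step4 Insert the connectors one at a time, the special ones last, using Lemma~\ref{l:conn}(ii). An ordinary connector spans a distance between $\delta TM$ and $4\delta TM$. It can meet at most two modules and a bounded number of other connectors, so it sees an obstacle of mass at most $CT$. It therefore contributes at least $\frac dMe^{-C\sqrt\delta T}$. A special connector has bounded rescaled length, duration and obstacle mass, and contributes at least $c(\delta,T)/M$. If $x=0$, there is one more factor $1-\lambda$, which is bounded below by assumption.

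There is exactly one more connector than there are strands. So the factors $d/M$ supply those in the discrete weights, with one left over. Up to errors $O(\delta)$ and $o(1)$, the straight modules occupy a fraction $b/b'$ of the time, and the loop modules the rest. Letting $k\to\infty$, then $T\to\infty$, then $\delta\downarrow0$, we obtain
\[
\liminf_{k\to\infty}\frac1t\log\bigl[ME(W_n;S_n=x)\bigr]\ge-\frac b{b'}\hI(b')-\Bigl(1-\frac b{b'}\Bigr)\hI(0).
\]
Let $b'\downarrow\max\{b,b^{**}\}$. Since $\hI$ is continuous, and affine on $[0,b^{**}]$, the right-hand side tends to $-\hI(b)$.\qed

\section{Discussion}\label{s:disc}

The idea of cutting the path into pieces on which an invariance principle applies comes from \cite{HHK}. There the interaction between pieces is estimated, which is enough on the exponential scale. Here it is removed exactly at a positive density of times. The resulting CLT is uniform, so it overlaps with the range of $n$ in which the invariance principle applies. This identifies the spread without any control of the second derivative of the rate function.

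Several ingredients are adapted from elsewhere. The cuts are a version of the cone points of Ornstein-Zernike theory, used for polymers with a drift in \cite{IV}. The coins implement Nummelin's splitting \cite{Nu}. The truncation behind \eqref{small} is that of the Fuk-Nagaev inequality. The concatenation of bridges and of loops follows classical arguments for self-avoiding bridges and polygons \cite{MS}.

Some questions remain open. We expect the CLT to hold under \eqref{mv} for every finite $\beta$, but our proof needs the Edwards model to supply Lemmas~\ref{l:straight} and \ref{l:defect}, and it does not reach strong interaction. For asymmetric steps we do not determine the limit of $Q_n(S_n>0)$. Finally, we have not treated the models with self-attraction and on a strip that are also considered in \cite{HHK}.

\end{document}
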